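\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title[A short proof of two-dimensional cloaking]{A short proof of two-dimensional invisibility cloaking via transformation optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{invisibility cloaking, transformation optics, finite energy solutions, weighted Sobolev spaces}

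\begin{abstract}
We give a short proof of the theorem of Liu and Zhou that the singular
transformation optics cloak in the plane is invisible with respect to
finite energy solutions. The proof covers elliptic systems with bounded
measurable coefficients, sources inside and outside the cloaked region,
every frequency, and bi-Lipschitz geometries. It rests on one density
lemma, proved with a rescaled cut-off function and the Cauchy--Schwarz
inequality. The decoupling of the equations, the hidden boundary
conditions and the equality of the Dirichlet-to-Neumann maps then follow
by a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

To cloak a region is to surround it with a layer of material so that no
measurement from outside can tell the layer and its contents from the
undisturbed background. Transformation optics produces such a layer by
opening a point into a hole and transporting the background medium
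along. The construction is due to Greenleaf, Lassas and Uhlmann
\cite{GLU} for conductivities. Cloaks for waves were proposed by Pendry,
Schurig and Smith \cite{PSS} and by Leonhardt \cite{Leo}.

The transported coefficients are singular at the edge of the hole, so
one has to decide what a solution is. One possibility is to regularize
the cloak and pass to the limit \cite{KSVW,KOVW,LaZ,Ngu}. Another is to
keep the singular cloak and admit only solutions of finite energy. This
was done in three dimensions by Greenleaf, Kurylev, Lassas and Uhlmann
\cite{GKLU}, and later by Hetmaniuk and Liu \cite{HL}. In the plane the
coefficients blow up as well as degenerate, and the finite energy theory
is due to Liu and Zhou \cite{LZ}. They showed that the problem decouples
into the background problem and an interior problem with constant trace
and zero total flux, and they deduced invisibility. Their proof extends
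the flux to a Borel measure and approximates step functions by
logarithmic cut-offs. It then describes the energy space by means of
polar sets and of Fourier expansions at the blown-up point, and finally
integrates by parts on circles approaching the interface.

In this paper we prove the same results, namely
\cite[Theorems 2.3, 3.4 and 4.1]{LZ}, without any of these steps. A smooth
test function gives a pair $(v,w)$, consisting of its pull-back to the
background and its restriction to the cloaked region. The two are tied
together by the relation $v(0)=c$, where $c$ is the boundary value of
$w$. Any smooth $v$ can be made to satisfy this relation by adding
\[
 \eta(nx)\,\bigl(c-v(x)\bigr),
\]
where $\eta$ is a fixed cut-off function. These corrections are not
small in $H^1$. But they are bounded and their supports shrink to a
point, so no fixed element of $H^1$ detects them in the limit. Hence the
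relation $v(0)=c$ disappears when the closure is taken, and the problem
splits.

The idea of identifying the energy space with a direct sum is not ours.
In three dimensions it comes from \cite{GKLU}, and it is used in
\cite[Section 2.1]{GKLU2} much as it is here; see also \cite{HL}. A planar
treatment by splitting the space, due to Hetmaniuk, Liu and Zhou, is
announced in \cite[Section 5]{LZ}; we have not seen that work. That
rescaled cut-offs tend weakly to zero in $H^1(\mathbb R^2)$ is folklore.
It expresses the zero capacity of a point, which also underlies the
removable singularity arguments of \cite{KSVW,GKLU,LZ}. Our contribution
is the observation that the single correction above does all the work.
It removes the singularity, allows the jump across the interface and
proves the density of the test functions in one step. No result from the
cloaking literature is used.

Section 2 sets up the radial cloak and states the theorem. Section 3
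contains the proof. Section 4 treats general shapes, and Section 5 is a
brief discussion.

\section{Transformation optics and the radial cloak}

Let $U\subset\mathbb R^2$ be a bounded Lipschitz domain, and fix
$m\geq1$ and $\omega\in\mathbb R$. We write $\sD(U)=C_c^\infty(U)$. For
$u:U\to\C^m$ we regard $\nabla u=(\partial_1u,\partial_2u)$ as a column
in $\C^{2m}$, and $*$ denotes the conjugate transpose. A \emph{medium}
consists of measurable matrix functions
$A=[A^{\alpha\beta}]:U\to\C^{2m\times2m}$ and $B:U\to\C^{m\times m}$. It
is \emph{regular} if $A$ and $B$ are bounded and, for some $c_1>0$,
\[
 A=A^*\geq c_1I_{2m},\qquad \tfrac12(B+B^*)\geq c_1I_m
 \qquad\text{a.e.\ in }U.
\]
A \emph{source} is an element $f$ of $\widetilde H^{-1}(U)^m$, the dual
of $H^1(U)^m$. For functions the pairing is
$\langle f,\phi\rangle=\int f^*\phi$. With the data $\{U;A,B,f\}$ we
associate the system
\begin{equation}\label{eq:pde}
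 \cP u:=-\sum_{\alpha,\beta=1}^2
 \partial_\alpha\bigl(A^{\alpha\beta}\partial_\beta u\bigr)-\omega^2Bu=f,
\end{equation}
together with its form and its residual,
\[
 \cQ(u,\phi)=\int_U\bigl((A\nabla u)^*\nabla\phi-\omega^2(Bu)^*\phi\bigr),
 \qquad \cR(u,\phi)=\cQ(u,\phi)-\langle f,\phi\rangle .
\]
A subscript on $A,B,f$ is passed on to $\cP,\cQ,\cR$ and to the objects
defined next.

For a regular medium, $u\in H^1(U)^m$ solves \eqref{eq:pde} if
$\cR(u,\cdot)$ vanishes on $H^1_0(U)^m$. The conormal derivative
$\partial_\nu u=\sum\nu_\alpha A^{\alpha\beta}\partial_\beta u\in
H^{-1/2}(\partial U)^m$ is then defined, as in \cite[Chapter 4]{McL}, by
Green's formula
\begin{equation}\label{eq:green}
 \langle\partial_\nu u,\phi|_{\partial U}\rangle=\cR(u,\phi),
 \qquad \phi\in H^1(U)^m .
\end{equation}
Let $\cC$ be the set of Cauchy data $(u|_{\partial U},\partial_\nu u)$ of
all solutions. If $\omega^2$ is not a Dirichlet eigenvalue, $\cC$ is the
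graph of the Dirichlet-to-Neumann map
$\Lambda^\omega:H^{1/2}(\partial U)^m\to H^{-1/2}(\partial U)^m$.

\begin{defn}
Let $D\Subset\Omega$, and let $\{\Omega;A_b,B_b,f_b\}$ be a regular
background. Given a layer $\{\Omega\setminus\bar D;A_c,B_c,f_c\}$ and a
regular object $\{D;A_a,B_a,f_a\}$, denote their union by
$\{\Omega;A_e,B_e,f_e\}$. The layer is a \emph{cloak} for $D$ if
$\cC_e=\cC_b$ for every object and every frequency for which the system
$\cP_eu=f_e$ has a solution.
\end{defn}

The layer will be singular. Solutions of $\cP_eu=f_e$ always means the
finite energy solutions defined in Section 3.

Let $\Phi:U\to V$ be an orientation-preserving, locally bi-Lipschitz
homeomorphism of open sets, and put $M=D\Phi\otimes I_m$. The
push-forwards of a medium and of a source are
\[
 \Phi_*A=\frac{MAM^T}{\det D\Phi}\circ\Phi^{-1},\qquad
 \Phi_*B=\frac{B}{\det D\Phi}\circ\Phi^{-1},\qquad
 \langle\Phi_*f,\phi\rangle=\langle f,\phi\circ\Phi\rangle .
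\]
For a function $f$ the last rule gives
$\Phi_*f=(f/\det D\Phi)\circ\Phi^{-1}$. By the chain rule,
$(\Phi\circ\Psi)_*=\Phi_*\Psi_*$.

\begin{lem}\label{lem:change}
Let $u,\phi\in H^1_{loc}(V)^m$, $v=u\circ\Phi$ and $\psi=\phi\circ\Phi$.
Then
\[
 \int_V(\Phi_*A\,\nabla u)^*\nabla\phi=\int_U(A\nabla v)^*\nabla\psi,
 \qquad
 \int_V(\Phi_*B\,u)^*\phi=\int_U(Bv)^*\psi .
\]
In each identity, one side converges absolutely if and only if the other
does.
\end{lem}

\begin{proof}
The chain rule for bi-Lipschitz maps \cite[Section 2.2]{Zie} gives
$v,\psi\in H^1_{loc}(U)^m$ and $\nabla v=M^T(\nabla u)\circ\Phi$, and
likewise for $\psi$. Now substitute $y=\Phi(x)$.
\end{proof}

Let $\bB_\rho=\{|x|<\rho\}$ and $\bS_\rho=\partial\bB_\rho$. The radial
cloak is built from the diffeomorphism
\[
 F:\bB_2\setminus\{0\}\to\bB_2\setminus\bar\bB_1,\qquad
 F(x)=\Bigl(1+\frac{|x|}2\Bigr)\frac{x}{|x|},
\]
which extends smoothly to $\bS_2$ as the identity. For an object
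$\{\bB_1;A_a,B_a,f_a\}$ put
\[
 \sW=H^1_0(\bB_1)^m+\C^m,\qquad
 N=\{g\in\sW:\ \cQ_a(w,g)=0\text{ for all }w\in\sW\}.
\]
Thus $\sW$ is the closed subspace of $H^1(\bB_1)^m$ of functions with
constant trace. We call $f_a$ \emph{compatible} if it vanishes on $N$.
This is the condition imposed in \cite[Remark 3.8]{LZ}. It holds if the
object is passive ($f_a=0$) or non-resonant ($N=\{0\}$).

\begin{thm}\label{thm:main}
Let $\{\bB_2;A_b,B_b,f_b\}$ and $\{\bB_1;A_a,B_a,f_a\}$ be regular, and
let $(A_c,B_c,f_c)=(F_*A_b,F_*B_b,F_*f_b)$. If $f_a$ is compatible, then
$\cC_e=\cC_b$. In particular, whenever $\omega^2$ is not a Dirichlet
eigenvalue of the background, $\Lambda^\omega_e$ is well defined and
\[
 \Lambda_e^\omega=\Lambda_b^\omega .
\]
If $f_a$ is not compatible, there is no finite energy solution. Hence
the layer is a cloak for $\bB_1$.
\end{thm}

Unlike \cite{LZ}, we do not need $f_b$ to be supported away from the
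origin. To see the singularity of the layer, take $A_b=I_{2m}$ and
$B_b=I_m$. Then $A_c(y)$ has the eigenvalue $(|y|-1)/|y|$ in the radial
direction and $|y|/(|y|-1)$ in the angular direction, and
$B_c(y)=4|y|^{-1}(|y|-1)I_m$. The proof makes no use of these formulas.

\section{Finite energy solutions}

We recall the setting of \cite{LZ}. Let $W_e=F_*1=4(|y|-1)/|y|$ in the
layer and $W_e=1$ in $\bB_1$. For
$u\in H^1_{loc}(\bB_2\setminus\bS_1)^m$ define the energy norm by
\[
 \|u\|_e^2=\int_{\bB_2\setminus\bS_1}
 \bigl((A_e\nabla u)^*\nabla u+W_e|u|^2\bigr),
\]
and write
\[
 Tu=(v,w),\qquad v=u\circ F,\quad w=u|_{\bB_1}.
\]
Functions are identified up to null sets, so $T$ is a bijection between
functions and pairs. By Lemma~\ref{lem:change} and the regularity of the
two media,
\begin{equation}\label{eq:norm}
 \|u\|_e^2\sim\|v\|^2_{H^1(\bB_2\setminus\{0\})}+\|w\|^2_{H^1(\bB_1)},
\end{equation}
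where $\sim$ means that each side is at most a constant times the other.
For the same reason the integral $\cQ_e$, taken over
$\bB_2\setminus\bS_1$, converges absolutely and is bounded with respect
to $\|\cdot\|_e$.

In polar coordinates, the test functions are
\[
 \sT=\{\phi\in C^\infty(\bar\bB_2)^m:\ \partial_\theta\phi=0\text{ on }\bS_1\},
 \qquad \sT_0=\sT\cap\sD(\bB_2)^m .
\]
We show in Lemma~\ref{lem:key} that $\phi\circ F\in H^1(\bB_2)^m$ for
$\phi\in\sT$. So these functions have finite energy, and
\[
 \langle f_e,\phi\rangle=\langle f_b,\phi\circ F\rangle
 +\langle f_a,\phi|_{\bB_1}\rangle
\]
is well defined. The \emph{energy space} $X$, denoted by
$H^1_{[A_e,B_e]}(\bB_2)^m$ in \cite{LZ}, is the closure of $\sT$ in the
energy norm. A \emph{finite energy solution} of $\cP_eu=f_e$ is a
function $u\in X$ such that
\begin{equation}\label{eq:weak}
 \cR_e(u,\phi)=0\qquad\text{for all }\phi\in\sT_0 .
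\end{equation}
The medium is regular outside $\bB_{3/2}$. Thus $u$ has a trace on
$\bS_2$, and its conormal derivative there is given by \eqref{eq:green}
with $\phi\in H^1(\bB_2)^m$ vanishing on $\bB_{3/2}$.

\begin{thm}\label{thm:decouple}
A function $u$ is a finite energy solution with $u|_{\bS_2}=h$ if and
only if $v=u\circ F$ belongs to $H^1(\bB_2)^m$ and satisfies
\begin{equation}\label{eq:out}
 \cP_bv=f_b\ \text{ in }\bB_2,\qquad v|_{\bS_2}=h,
\end{equation}
and $w=u|_{\bB_1}$ belongs to $H^1(\bB_1)^m$ and satisfies
\begin{equation}\label{eq:in}
 \cP_aw=f_a\ \text{ in }\bB_1,\qquad w|_{\bS_1}\text{ is constant},
 \qquad\int_{\bS_1}\partial_\nu w\,dS=0 .
\end{equation}
\end{thm}

The last condition means that $\langle\partial_\nu w,c\rangle=0$ for all
$c\in\C^m$. We first deduce the cloaking theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:decouple}, the finite energy solutions are obtained
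by pairing any background solution $v$ with any solution $w$ of
\eqref{eq:in}. By the Fredholm alternative (Theorem~\ref{thm:fredholm}
below), such a $w$ exists exactly when $f_a$ is compatible.

It remains to see that $u$ and $v$ have the same Cauchy data. Their
traces agree because $F$ fixes $\bS_2$. If $\phi\in H^1(\bB_2)^m$
vanishes on $\bB_{3/2}$, then $\phi\circ F$ has the same trace as
$\phi$, and $\cR_e(u,\phi)=\cR_b(v,\phi\circ F)$ by
Lemma~\ref{lem:change}. By \eqref{eq:green}, the conormal derivatives
agree.
\end{proof}

Theorem~\ref{thm:decouple} rests on the following lemma. Consider the
Hilbert spaces
\[
 \cH=H^1(\bB_2)^m\oplus\sW,\qquad \cH_0=H^1_0(\bB_2)^m\oplus\sW,
\]
with the usual $H^1$ inner product $(\cdot,\cdot)$ on each factor. Fix
$\eta\in\sD(\bB_1)$ with $\eta=1$ near $0$.

\begin{lem}\label{lem:key}
$T\sT$ is a dense subspace of $\cH$, and $T\sT_0$ is a dense subspace of
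$\cH_0$. Consequently $T$ is an isomorphism of $X$ onto $\cH$.
\end{lem}

\begin{proof}
Let $\phi\in\sT$. It is constant on $\bS_1$, so $\phi|_{\bB_1}\in\sW$.
The function $\psi=\phi\circ F$ is given by
$\psi(r,\theta)=\phi(1+r/2,\theta)$, so it extends continuously to $0$.
Also $|\partial_r\psi|\leq C$, and $|\partial_\theta\psi|\leq Cr$ because
$\partial_\theta\phi$ vanishes on $\bS_1$. Hence $\psi$ is Lipschitz on
$\bB_2$. This proves $T\sT\subset\cH$ and $T\sT_0\subset\cH_0$.

Now let $(\xi,\zeta)\in\cH$ be orthogonal to $T\sT$. Take
$v\in C^\infty(\bar\bB_2)^m$, $c\in\C^m$ and $w\in c+\sD(\bB_1)^m$. Such
pairs $(v,w)$ are dense in $\cH$. Put
\[
 z_n(x)=\eta(nx)\bigl(c-v(x)\bigr),\qquad n\geq1 .
\]
Then $v+z_n=c$ near $0$, and $w=c$ near $\bS_1$. Therefore
$(v+z_n,w)=T\phi_n$ for a smooth function $\phi_n$ that equals $c$ near
$\bS_1$, and so lies in $\sT$. The function $z_n$ is supported in
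$\bB_{1/n}$, which has area $\pi/n^2$, and $|z_n|+|\nabla z_n|\leq Cn$.
Thus $\|z_n\|_{H^1}$ is bounded. By orthogonality and the
Cauchy--Schwarz inequality,
\[
 \bigl|(\xi,v)+(\zeta,w)\bigr|=\bigl|(\xi,z_n)\bigr|
 \leq C\,\|\xi\|_{H^1(\bB_{1/n})}\longrightarrow0 .
\]
So $(\xi,\zeta)$ is orthogonal to a dense set, and hence is zero.

The same argument applies to $\cH_0$, since $\phi_n\in\sT_0$ when
$v\in\sD(\bB_2)^m$. The last assertion follows from \eqref{eq:norm} and
the completeness of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decouple}]
By Lemma~\ref{lem:key}, $u\in X$ if and only if $(v,w)\in\cH$. In that
case $u$ and $v$ have the same trace on $\bS_2$. For $\phi\in\sT_0$ and
$(\psi,g)=T\phi$, Lemma~\ref{lem:change} gives
\[
 \cR_e(u,\phi)=\cR_b(v,\psi)+\cR_a(w,g).
\]
The right side is continuous in $(\psi,g)\in\cH_0$, and $T\sT_0$ is
dense in $\cH_0$. So \eqref{eq:weak} holds if and only if the right side
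vanishes on all of
\[
 \cH_0=H^1_0(\bB_2)^m\oplus\bigl(H^1_0(\bB_1)^m+\C^m\bigr).
\]
Vanishing on the three summands means, in turn, that $\cP_bv=f_b$, that
$\cP_aw=f_a$, and, by \eqref{eq:green}, that the total flux of $w$ is
zero.
\end{proof}

The solvability of the interior problem is standard, and is settled as
in \cite[Theorem 3.7]{LZ}.

\begin{thm}\label{thm:fredholm}
The space $N$ has finite dimension. Problem \eqref{eq:in} is solvable if
and only if $f_a$ is compatible, and its solutions then form an affine
space of dimension $\dim N$. In particular, if $N=\{0\}$, then $w$ and
the constant $w|_{\bS_1}$ are uniquely determined.
\end{thm}

\begin{proof}
By \eqref{eq:green}, problem \eqref{eq:in} asks for $w\in\sW$ with
$\cQ_a(w,g)=\langle f_a,g\rangle$ for all $g\in\sW$. Adding a large
multiple of the $L^2$ inner product makes $\cQ_a$ strictly coercive on
$\sW$, and the embedding $\sW\subset L^2(\bB_1)^m$ is compact. So the
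operator $\sW\to\sW^*$ defined by $\cQ_a$ is an isomorphism plus a
compact operator. It is therefore Fredholm of index zero
\cite[Chapter 2]{McL}. The annihilator of its range is $N$, by
definition.
\end{proof}

\begin{rem}
Compatibility cannot be dropped. Take $m=1$, $A_a=I_2$ and $B_a=1$, and
let $\omega>0$ be a zero of $J_0'$, where $J_0$ is the Bessel function.
Then $g(y)=J_0(\omega|y|)$ lies in $N$, so for $f_a=g$ there is no finite
energy solution.
\end{rem}

\begin{rem}
Although the proof does not need them, the other properties of $X$ in
\cite[Lemmas 3.5 and 3.6]{LZ} follow at once. The function equal to $c$
in $\bB_1$ and to $0$ outside is $T^{-1}(0,c)$, so elements of $X$ may
jump across $\bS_1$. Next, let $v\in H^1(\bB_2)^m$ have mean $v_r$ on
$\bS_r$. The trace and Poincar\'e inequalities on $\bB_1$ give, after
rescaling,
\begin{equation}\label{eq:osc}
 \int_0^{2\pi}|v(r,\theta)-v_r|^2\,d\theta
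 \leq C\int_{\bB_r}|\nabla v|^2\longrightarrow0\qquad(r\to0).
\end{equation}
Thus the non-constant angular modes of any $u\in X$ tend to zero as
$|y|\to1^+$. This is the condition on the outer side of the interface
found in \cite{LZ}.
\end{rem}

\section{Cloaks of general shape}

Let $G$ be an orientation-preserving bi-Lipschitz map of $\bB_2$ onto a
Lipschitz domain $\Omega$, and put
\[
 D=G(\bB_1),\qquad K=G\circ F\circ G^{-1}.
\]
We use the definitions of Sections 2 and 3 with $(\Omega,D,K)$ in place
of $(\bB_2,\bB_1,F)$. In particular $\sW$ is replaced by
$H^1_0(D)^m+\C^m$. The test classes are $\sT\circ G^{-1}$ and
$\sT_0\circ G^{-1}$. Lemma~\ref{lem:smooth} below shows that smooth test
functions on $\Omega$ lead to the same solutions.

\begin{thm}\label{thm:general}
Let $\{\Omega;A_b,B_b,f_b\}$ and $\{D;A_a,B_a,f_a\}$ be regular, and let
$(A_c,B_c,f_c)=(K_*A_b,K_*B_b,K_*f_b)$. Then Theorems~\ref{thm:main},
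\ref{thm:decouple} and \ref{thm:fredholm} hold with $(\Omega,D,K)$ in
place of $(\bB_2,\bB_1,F)$. In particular the layer is a cloak for $D$,
and $\Lambda_e^\omega=\Lambda_b^\omega$ if $f_a$ is compatible and
$\omega^2$ is not a Dirichlet eigenvalue of the background.
\end{thm}

\begin{proof}
Apply $(G^{-1})_*$ to all the data. The background and the object remain
regular, because $DG$ and $DG^{-1}$ are bounded. Since
$(G^{-1})_*K_*=F_*(G^{-1})_*$, the layer becomes the radial cloak of the
new background.

Composition with $G$ is an isomorphism between the corresponding spaces
$H^1$, $H^1_0$ and $\sW$, and hence between the trace spaces
$H^1/H^1_0$. By Lemma~\ref{lem:change} it preserves $\cQ$ and $\cR$ for
each of the subscripts $a,b,e$, and it preserves the energy norm up to
equivalence. It therefore preserves solutions, total flux and
compatibility, and it transforms $\cC_e$ and $\cC_b$ by one and the same
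bijection. The assertions now follow from the radial case.
\end{proof}

The next lemma is not needed for the theorems above. It shows that they
do not depend on how the test functions are carried over to $\Omega$.

\begin{lem}\label{lem:smooth}
Let $\sS$ consist of the functions in $C^\infty(\bar\Omega)^m$ of finite
energy, and let $\sS_0=\sS\cap\sD(\Omega)^m$. In the energy norm, $\sS$
has the same closure as $\sT\circ G^{-1}$, and $\sS_0$ has the same
closure as $\sT_0\circ G^{-1}$.
\end{lem}

\begin{proof}
Let $\varphi\in\sS$ and $\phi=\varphi\circ G$. Then $\psi=\phi\circ F$
is bounded, and it lies in $H^1(\bB_2\setminus\{0\})^m$ by
\eqref{eq:norm}. The functions $(1-\eta(nx))\psi(x)$ are bounded in
$H^1(\bB_2)^m$ and tend to $\psi$ in $L^2$, so $\psi\in H^1(\bB_2)^m$. By
\eqref{eq:osc}, the continuous function $\phi$ is constant on $\bS_1$.
Thus $T\phi\in\cH$, and $T\phi\in\cH_0$ if $\varphi\in\sS_0$.
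Lemma~\ref{lem:key} now gives one inclusion between the closures.

For the other, note that the density proof in Lemma~\ref{lem:key} used
only test functions that are constant near $\bS_1$. It suffices to
approximate $\varphi=\phi\circ G^{-1}$ for such a $\phi$. This $\varphi$
lies in $H^1(\Omega)^m$ and equals a constant $c$ on an open
neighbourhood $V\Subset\Omega$ of $\partial D$. Choose
$\varphi_k\in C^\infty(\bar\Omega)^m$ tending to $\varphi$ in $H^1$, with
compact support if $\phi\in\sT_0$. Choose $\chi\in\sD(V)$ equal to $1$
near $\partial D$. The functions $\chi c+(1-\chi)\varphi_k$ belong to
$\sS$, respectively $\sS_0$, and differ from $\varphi$ by
$(1-\chi)(\varphi_k-\varphi)$. This tends to zero in energy, because the
coefficients are bounded on the support of $1-\chi$.
\end{proof}

\section{Discussion}

The proof separates the two features of the planar cloak. The test
functions are constant on the interface, and this property survives in
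the closure. It gives the constant interior trace and, by duality, the
vanishing of the total flux only. The matching of that constant with the
background field at the blown-up point does not survive, and this gives
invisibility. In the plane, rescaled cut-offs are bounded in $H^1$ but
not small, which is why logarithmic cut-offs are customary. For the
density of a linear subspace, boundedness and shrinking support are
enough.

These results concern finite energy solutions of the ideal cloak. Limits
of regularized planar cloaks are a different problem. As shown by Lassas
and Zhou \cite{LaZ} and by Nguyen \cite{Ngu}, they satisfy a non-local
condition on the interface that differs from \eqref{eq:in}.

\begin{thebibliography}{99}

\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas and G. Uhlmann,
\emph{Full-wave invisibility of active devices at all frequencies},
Comm. Math. Phys. \textbf{275} (2007), 749--789.

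\bibitem{GKLU2} A. Greenleaf, Y. Kurylev, M. Lassas and G. Uhlmann,
\emph{Approximate quantum and acoustic cloaking}, J. Spectr. Theory
\textbf{1} (2011), 27--80; arXiv:0812.1706.

\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, \emph{On
nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett.
\textbf{10} (2003), 685--693.

\bibitem{HL} U. Hetmaniuk and H. Liu, \emph{On acoustic cloaking devices
by transformation media and their simulation}, SIAM J. Appl. Math.
\textbf{70} (2010), 2996--3021.

\bibitem{KOVW} R. V. Kohn, D. Onofrei, M. S. Vogelius and M. I.
Weinstein, \emph{Cloaking via change of variables for the Helmholtz
equation}, Comm. Pure Appl. Math. \textbf{63} (2010), 973--1016.

\bibitem{KSVW} R. V. Kohn, H. Shen, M. S. Vogelius and M. I. Weinstein,
\emph{Cloaking via change of variables in electric impedance
tomography}, Inverse Problems \textbf{24} (2008), 015016.

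\bibitem{LaZ} M. Lassas and T. Zhou, \emph{Two dimensional invisibility
cloaking for Helmholtz equation and non-local boundary conditions},
Math. Res. Lett. \textbf{18} (2011), 473--488; arXiv:1011.2230.

\bibitem{Leo} U. Leonhardt, \emph{Optical conformal mapping}, Science
\textbf{312} (2006), 1777--1780.

\bibitem{LZ} H. Liu and T. Zhou, \emph{Two dimensional invisibility
cloaking via transformation optics}, Discrete Contin. Dyn. Syst.
\textbf{31} (2011), 525--543. Numbering follows arXiv:1006.1168.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge University Press, 2000.

\bibitem{Ngu} H.-M. Nguyen, \emph{Approximate cloaking for the Helmholtz
equation via transformation optics and consequences for perfect
cloaking}, Comm. Pure Appl. Math. \textbf{65} (2012), 155--186;
arXiv:1109.6583.

\bibitem{PSS} J. B. Pendry, D. Schurig and D. R. Smith,
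\emph{Controlling electromagnetic fields}, Science \textbf{312} (2006),
1780--1782.

\bibitem{Zie} W. P. Ziemer, \emph{Weakly Differentiable Functions},
Graduate Texts in Mathematics 120, Springer, 1989.

\end{thebibliography}

\end{document}
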